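\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\mean}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Subvarieties and positive forms on LCK manifolds]{SUBVARIETIES AND POSITIVE FORMS ON LOCALLY CONFORMALLY K\"AHLER MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that a compact locally conformally K\"ahler manifold is K\"ahler if it is uniruled, or $p$-K\"ahler for some $p$, or astheno-K\"ahler of dimension at least three, or holomorphically symplectic of dimension at least four.
\end{abstract}

\maketitle

\section{Introduction}

The objects of this paper are the compact connected complex manifolds $X$, of dimension $n\ge 2$, which carry a Hermitian form $\omega$ such that
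$$d\omega=\theta\wedge\omega \qquad {\rm and}\qquad d\theta=0$$
for some real $1$-form $\theta$, the Lee form. They are called {\bf locally conformally K\"ahler} (LCK). If $\theta$ is exact, then $\omega$ is conformal to a K\"ahler form. Otherwise $X$ is called {\bf strict}, and by a theorem of Vaisman \cite{Vais} it has no K\"ahler metric at all.

The oldest strict examples are Hopf manifolds and, more generally than the diagonal ones, {\bf Vaisman manifolds}, whose Lee form is parallel \cite{OrV1}. A second family, which generalizes Inoue surfaces, was obtained from number fields by Oeljeklaus and Toma \cite{OeTo}. None of these manifolds contains a rational curve. Rational curves do appear in their blow-ups, and in the {\bf Kato manifolds} on which LCK metrics were constructed in \cite{Bru2} and \cite{IOP}, but there they fill only a proper subvariety.

One is thus led to ask whether a strict LCK manifold can be uniruled, or more generally covered by subvarieties on which $\theta$ is exact. The answer is negative when the subvarieties are the fibers of a holomorphic map, by a lemma of Ornea, Parton and Vuletescu \cite{OPV}; see also \cite{APV} and \cite{OVV}. As far as we know, the general case has remained open. The difficulty is that a family of cycles in a non-K\"ahler manifold need not have a compact parameter space, because volumes can go to infinity (compare \cite{DlTe}).

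Our first aim is to answer this question.

\begin{theorem}\label{main}
Let $X$ be a compact strict LCK manifold. Then there exists a locally pluripolar subset $P\subset X$, hence of measure zero, with the following property. If $Y$ is a compact connected complex manifold and $g:Y\to X$ is a nonconstant holomorphic map such that $g^*\theta$ is exact, then
$$g(Y)\subset P.$$
In particular, $P$ contains all the rational curves of $X$.
\end{theorem}

The idea of the proof is taken from Brunella's paper \cite{Bru1} on surfaces of class ${\rm VII}$. There, an exact positive current is lifted to a cyclic covering, where it has a plurisubharmonic potential $F$ which deck transformations change by constants. This potential is constant along the leaves of a foliation and equal to $-\infty$ on infinite chains of compact curves, and its level sets then govern the geometry of the surface. We use a function of the same kind on the K\"ahler covering of $X$, with compact cycles in the role of leaves. Each connected cycle is confined to a level set of $F$, and a family of cycles can lose compactness only by going down to the level $-\infty$. The maximum principle then shows that every family is compact or lies in the polar set.

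On surfaces, $F$ is provided by results of Lamari \cite{Lama} and Toma \cite{Toma}. In higher dimension its existence amounts to a conjecture of Ornea and Verbitsky \cite{OrV2}, which has just been proved by Gentili and Otiman \cite{GeOt} and by Pan, Sheng and You \cite{PSY}. It is a statement about $dd^c$-closed positive forms of bidegree $(n-1,n-1)$. We shall obtain $F$ by an argument which works in every bidegree, and this gives our second result.

Let $\Omega$ be a smooth real $(p,p)$-form and set $q=n-p$. We call $\Omega$ {\it semipositive} if $\alpha^q\wedge\Omega\ge 0$ for every $(1,1)$-form $\alpha\ge 0$. We call it {\it nondegenerate} on an open set $U$ if there is $c>0$ such that, on $U$ and for every $\alpha\ge 0$,
\begin{equation}\label{nondeg}
\alpha^q\wedge\Omega\ \ge\ c\,\Big(\frac{\alpha^n}{\omega^n}\Big)^{q/n}\omega^n .
\end{equation}
Both properties hold on all of $X$ when $\Omega$ is {\it transverse}, that is, positive on every complex $p$-plane.

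\begin{theorem}\label{forms}
Let $X$ be a compact strict LCK manifold of dimension $n$, and let $1\le p\le n-1$. Let $\Omega$ be a semipositive $(p,p)$-form on $X$, with $dd^c\Omega=0$, which is nondegenerate on some nonempty open set. Then
$$p=n-1\qquad {\rm and}\qquad \int_X d^c\theta\wedge\Omega>0 .$$
\end{theorem}

For transverse forms with $p=n-1$, this is the theorem of \cite{GeOt} and \cite{PSY}. For $p\le n-2$, the earlier results known to us concern special classes of manifolds. Vaisman manifolds are treated by Angella and Otiman \cite{AnOt}, and the main known families of examples, for $p=1$, in \cite{GeOt}. Our proof combines the mass concentration of Demailly and P\u aun \cite{DePa} with a pointwise inequality, in the spirit of Chiose \cite{Chio}, and with the estimate of an envelope on its contact set, as in Berman's work \cite{Berm}. The new point is to spread a bounded amount of Monge--Amp\`ere mass over many fundamental domains of the covering.

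Recall that $X$ is {\it $p$-K\"ahler} if it has a closed transverse $(p,p)$-form, and {\it astheno-K\"ahler} if it has a Hermitian form whose $(n-2)$-th power is $dd^c$-closed. The two theorems have the following consequence.

\begin{corollary}\label{corol}
A compact LCK manifold $X$ of dimension $n$ is K\"ahler in each of the following cases:
\begin{enumerate}
\item[(1)] $X$ is uniruled;
\item[(2)] a subset of positive measure of $X$ is covered by irreducible subvarieties of dimension at least $2$ which are bimeromorphic to K\"ahler manifolds;
\item[(3)] $X$ is $p$-K\"ahler for some $p$, $1\le p\le n-1$;
\item[(4)] $X$ is astheno-K\"ahler and $n\ge 3$;
\item[(5)] $X$ has a closed holomorphic $2$-form which is symplectic at some point, and $n\ge 4$.
\end{enumerate}
\end{corollary}

Primary Kodaira surfaces show that the bounds on $n$ are needed. We do not know whether the set $P$ of Theorem \ref{main} can always be taken to be a proper analytic subset.

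\section{The K\"ahler covering}

Until the last section, $X$ is a compact strict LCK manifold. We normalize $d^c$ by $dd^c={\rm i}\partial\overline\partial$. Let
$$\pi:\widehat X\longrightarrow X$$
be the smallest connected covering on which $\theta$ becomes exact, and let $\Gamma$ be its group. Forms on $X$ and their lifts will be denoted by the same letters. Write $\theta=-d\varphi$ on $\widehat X$. Then
$$\varphi\circ\gamma=\varphi+\lambda(\gamma),$$
where $\lambda:\Gamma\to{\mathbb R}$ is an {\it injective} homomorphism. In particular $\Gamma\simeq{\mathbb Z}^k$ with $k\ge 1$. The form
$$\kappa=e^\varphi\omega$$
is K\"ahler, and $\gamma^*\kappa=e^{\lambda(\gamma)}\kappa$. The forms $d\varphi\wedge d^c\varphi$ and $dd^c\varphi=d^c\theta$ come from $X$, so they are bounded with respect to $\omega$. The second one is exact on $X$.

A set of the form $\{s\le\varphi\le t\}$, with $s,t\in{\mathbb R}$, will be called a {\it slab}. If $k>1$, slabs are not compact, and we have to replace integrals over them by averages.

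Choose a basis of $\Gamma$ whose first element $\tau$ satisfies $\ell=\lambda(\tau)>0$, and let $\lambda':\Gamma\to{\mathbb Z}^{k-1}$ be given by the other $k-1$ coordinates. By integrating closed $1$-forms of $X$ we get a smooth map $\psi:\widehat X\to{\mathbb R}^{k-1}$ with $\psi\circ\gamma=\psi+\lambda'(\gamma)$. For each $m\in{\mathbb Z}^{k-1}$ there is a unique $\gamma_m\in\Gamma$ with $\lambda'(\gamma_m)=m$ and $0\le\lambda(\gamma_m)<\ell$. Fix a relatively compact Borel set $D\subset\widehat X$ which projects bijectively onto $X$. The {\it cells}
$$D_{j,m}=\tau^j\gamma_m(D),\qquad j\in{\mathbb Z},\quad m\in{\mathbb Z}^{k-1},$$
form a partition of $\widehat X$, and there is a constant $A$ such that
$$|\varphi-j\ell|\le A\quad{\rm and}\quad|\psi-m|\le A\qquad {\rm on}\ D_{j,m}.$$

Fix a smooth function $\chi\ge 0$ on ${\mathbb R}^{k-1}$, with compact support and integral $1$. For a bounded function $a$ on ${\mathbb Z}^{k-1}$ set
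$$\mean(a)=\lim_{R}\ R^{1-k}\sum_m\chi(m/R)\,a(m),$$
where the limit is taken along a fixed nonprincipal ultrafilter on the positive integers. This is a positive linear functional, and $\mean(1)=1$.

A current of order zero will be called {\it tame} if it is supported in a slab and its masses on the cells are uniformly bounded. For a tame signed measure $\nu$, we define $\mean(\nu)$ as the mean of the function $m\mapsto\sum_j\nu(D_{j,m})$. On $D_{j,m}$ we have $\chi(\psi/R)=\chi(m/R)+O(1/R)$, and only $O(R^{k-1})$ cells of a given slab are involved. Hence
\begin{equation}\label{meanint}
\mean(\nu)=\lim_R\ R^{1-k}\int\chi(\psi/R)\,d\nu .
\end{equation}
For $k=1$ this is simply $\int d\nu$. By counting cells we find a constant $C$ such that
\begin{equation}\label{count}
\mean(\one_{\{s\le\varphi\le t\}}\,\omega^n)\le C(t-s+1),\qquad \mean(\one_{\{s\le\varphi\le 0\}}\,e^\varphi\omega^n)\le C
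\end{equation}
for all $s\le t$.

We shall use the Bedford--Taylor products of bounded plurisubharmonic functions, with their continuity along monotone sequences, the Chern--Levine--Nirenberg inequality and the comparison principle \cite{BeT1} \cite{GuZe}. A quasi-plurisubharmonic function $u$ is {\it $\kappa$-psh} if $\kappa+dd^cu\ge 0$. We also fix a smooth nondecreasing function $\rho:{\mathbb R}\to[0,1]$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$.

\begin{lemma}\label{stokes}
Let $u$ be a bounded $\kappa$-psh function on $\widehat X$, equal to $0$ where $\varphi$ is large and to a constant $-M$ where $-\varphi$ is large. Set $S=\kappa+dd^cu$. Let $\Omega$ be a $dd^c$-closed real $(n-q,n-q)$-form on $X$, $1\le q\le n$. Then $(S^q-\kappa^q)\wedge\Omega$ is tame, and
$$\mean\big((S^q-\kappa^q)\wedge\Omega\big)=
\begin{cases} 0 & {\rm if}\ q\ge 2,\\ \frac{M}{\ell}\int_Xd^c\theta\wedge\Omega & {\rm if}\ q=1.\end{cases}$$
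\end{lemma}

\begin{proof}
Let $h=H(\varphi)$, where $H$ is any smooth function equal to $-M$ near $-\infty$ and to $0$ near $+\infty$. Set
$$T=u\sum_{i=0}^{q-1}S^i\wedge\kappa^{q-1-i}-q\,h\,\kappa^{q-1},$$
so that
$$dd^cT=S^q-\kappa^q-q\,dd^ch\wedge\kappa^{q-1}.$$
The currents $T$, $dd^cT$ and $S^q-\kappa^q$ are supported in a slab. They are tame by the Chern--Levine--Nirenberg inequality, applied to the translates of $u$ near $\overline D$. Since $dd^c\Omega=0$, the form $dd^c(\chi(\psi/R)\Omega)$ is $O(1/R)$. Therefore
$$\int\chi(\psi/R)\,dd^cT\wedge\Omega=\int T\wedge dd^c\big(\chi(\psi/R)\Omega\big)=O(R^{k-2}),$$
and (\ref{meanint}) gives
$$\mean\big((S^q-\kappa^q)\wedge\Omega\big)=q\,\mean(dd^ch\wedge\kappa^{q-1}\wedge\Omega).$$
The left hand side does not depend on $H$.

If $q\ge 2$, take $H(s)=-M\rho(-s-t)$ with $t\to+\infty$. Then $dd^ch$ is uniformly bounded and supported in $\{-t-1\le\varphi\le -t\}$, where $\kappa\le e^{-t}\omega$. The right hand side tends to $0$.

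If $q=1$, take $H(s)=-M\rho(-s/t)$ with $t\to+\infty$. Then $H''=O(t^{-2})$, so on $D_{j,m}$ we have $dd^ch=H'(j\ell)\,d^c\theta+O(t^{-2})$. Only $O(t)$ values of $j$ contribute, and so, uniformly in $m$,
$$\sum_j\int_{D_{j,m}}dd^ch\wedge\Omega=\Big(\sum_jH'(j\ell)\Big)\int_Xd^c\theta\wedge\Omega+O(1/t).$$
The Riemann sum in parentheses tends to $M/\ell$.
\end{proof}

The next two lemmas are local, and they are variants of well known facts.

\begin{lemma}\label{contact}
Let $v\le 0$ be a bounded quasi-plurisubharmonic function. Let $T$ be a product of closed positive $(1,1)$-currents with bounded local potentials. Then the current $-\one_{\{v=0\}}\,dd^cv\wedge T$ is positive.
\end{lemma}

\begin{proof}
Take a local K\"ahler form $\sigma$ with $\sigma+dd^cv\ge 0$, and set $v_\varepsilon=\max(v,-\varepsilon)$. The functions $v$ and $v_\varepsilon$ agree on the plurifine open set $\{v>-\varepsilon\}$, and Bedford--Taylor products are local in the plurifine topology \cite{BeT2}. Hence
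$$\one_{\{v=0\}}(\sigma+dd^cv)\wedge T\ \le\ (\sigma+dd^cv_\varepsilon)\wedge T.$$
As $\varepsilon\to 0$, the function $v_\varepsilon$ tends uniformly to $0$, so the right hand side tends to $\sigma\wedge T$. It remains to multiply by $\one_{\{v=0\}}$.
\end{proof}

\begin{lemma}\label{amgm}
Let $S$ be a closed positive $(1,1)$-current with bounded local potentials, and let $\Omega$ be a semipositive $(n-q,n-q)$-form. Then $S^q\wedge\Omega\ge 0$. If moreover $S^n\ge G\omega^n$ for a bounded Borel function $G\ge 0$, then
$$S^q\wedge\Omega\ge c\,G^{q/n}\omega^n$$
on every open set where (\ref{nondeg}) holds.
\end{lemma}

\begin{proof}
In a chart, write $S=dd^cw$ and $\omega^n=J\,dV$, with $dV$ the Lebesgue measure. Let $w_\varepsilon=w*\zeta_\varepsilon$ be the standard regularizations. They decrease to $w$, so $(dd^cw_\varepsilon)^q\to S^q$, and this proves the first assertion.

The mixed Monge--Amp\`ere inequality \cite{Dine} says that bounded plurisubharmonic functions with $(dd^cw_i)^n\ge G_i\,dV$ satisfy
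$$dd^cw_1\wedge\dots\wedge dd^cw_n\ge(G_1\cdots G_n)^{1/n}dV.$$
Thus $dd^cw\wedge\sigma^{n-1}\ge(GJ)^{1/n}dV$ for every positive $(1,1)$-form $\sigma$ with constant coefficients and $\sigma^n=dV$. We convolve with $\zeta_\varepsilon$ and take, at each point, the infimum over $\sigma$. The result is
$$(dd^cw_\varepsilon)^n\ge\big((GJ)^{1/n}*\zeta_\varepsilon\big)^n\,dV.$$
Now apply (\ref{nondeg}) to $\alpha=dd^cw_\varepsilon$ and let $\varepsilon\to 0$, using dominated convergence.
\end{proof}

\section{Spreading the Monge--Amp\`ere mass}

Fix a nonempty open set $U\subset X$. Given an integer $N\ge 1$, we are going to deform $\kappa$ so that $N$ consecutive layers of cells in $\{\varphi\le 0\}$ each receive a mass of order $1/N$. In this section and in the next one, the letter $C$ denotes constants which do not depend on $N$, nor on the parameters $\beta$, $M$, $L$ introduced below.

Fix an integer $j_1$ with $j_1\ell\ge A+2$. The cells $D_{j,m}$ with $-j_1-N<j\le -j_1$ will be called {\it marked}. They lie in $\{-a+1\le\varphi\le -2\}$, where $a=(j_1+N)\ell+A+1$. Choose a smooth function of $\varphi$ with values in $[0,1/N]$, equal to $1/N$ on that slab and to $0$ outside $\{-a\le\varphi\le -1\}$, and let $\mu$ be its product with $\omega^n$. By (\ref{count}),
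$$\mean(\mu)\le C.$$

Let $\beta>0$; it will be fixed in Lemma \ref{spread}. Since $\mu$ is supported in a slab, we can choose $M>0$ such that
$$e^{-\beta M}\mu\le\kappa^n .$$
For $L\ge a$ consider the function
$$f=-M\rho(-\varphi/L),$$
which decreases slowly from $0$ on $\{\varphi\ge 0\}$ to $-M$ on $\{\varphi\le -L\}$. We have $dd^cf\le\delta\omega$ with $\delta=CM/L$. Because $n\ge 2$, we can fix $L$ so large that
$$L\delta^n\le 1 .$$

Let ${\mathcal S}$ be the set of $\kappa$-psh functions $v$ on $\widehat X$ such that
$$-M\le v\le f\qquad{\rm and}\qquad(\kappa+dd^cv)^n\ge e^{\beta v}\mu .$$

\begin{lemma}\label{envelope}
The set ${\mathcal S}$ has a largest element $u$. It equals $-M$ on $\{\varphi\le -L\}$ and $0$ where $\varphi$ is large. On the open set $\{u<f\}$ it satisfies
$$(\kappa+dd^cu)^n=e^{\beta u}\mu .$$
\end{lemma}

\begin{proof}
Consider $v_0=-M\rho(b-\varphi)$, with $b\ge 1$. The form $dd^cv_0$ is bounded below by $-CM\omega$, and it is supported where $\kappa\ge e^{b-1}\omega$. Hence $v_0$ is $\kappa$-psh for $b$ large. It equals $-M$ on $\{\varphi\le 0\}$, so it belongs to ${\mathcal S}$ by the choice of $M$.

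The set ${\mathcal S}$ is stable under maxima, by the standard inequality \cite{GuZe}
$$(\kappa+dd^c\max(v,v'))^n\ge\one_{\{v\ge v'\}}(\kappa+dd^cv)^n+\one_{\{v<v'\}}(\kappa+dd^cv')^n.$$
Let $u$ be the upper semicontinuous regularization of the supremum of ${\mathcal S}$. By Choquet's lemma, it is almost everywhere the limit of an increasing sequence in ${\mathcal S}$. Since $f$ is continuous, it follows that $u\in{\mathcal S}$. The inequalities $v_0\le u\le f$ give the values of $u$ outside a slab.

The equation is obtained by balayage. Around a point of $\{u<f\}$ choose a small coordinate ball $V$, a smooth potential $r$ of $\kappa$ near $\overline V$, and a constant $t$ with $u+r<t<f+r$ on $\overline V$. Let $h_i\le t$ be continuous functions on $\partial V$ which decrease to $u+r$. On a ball, the Dirichlet problem for $(dd^cw)^n=\Psi(w,z)\,dV$ with continuous boundary data has a bounded plurisubharmonic solution, provided that $\Psi\ge 0$ is bounded, continuous, and nondecreasing in $w$ \cite{Cegr} \cite{Kolo}. Let $w_i$ be the solution of
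$$(dd^cw_i)^n=e^{\beta(\min(w_i,t)-r)}\mu\quad{\rm on}\ V,\qquad w_i=h_i\quad{\rm on}\ \partial V.$$
The maximum principle gives $w_i\le t$. The comparison principle shows that the sequence decreases and that $w_i\ge u+r$. Its limit $w$ solves the same equation, and its upper limit at each point of $\partial V$ is at most the value of $u+r$ there. Thus the function equal to $w-r$ on $V$ and to $u$ elsewhere is $\kappa$-psh, and it lies between $u$ and $f$. It belongs to ${\mathcal S}$, because $\mu(\partial V)=0$. By maximality, $u=w-r$ on $V$.
\end{proof}

From now on we write
$$S=\kappa+dd^cu,\qquad E=\{u=f\},\qquad\Lambda=\{-L\le\varphi\le 0\}.$$
Lemma \ref{contact}, applied to $u-f$, gives
\begin{equation}\label{onE}
\one_E\,S\wedge T\ \le\ \one_E\,(\kappa+dd^cf)\wedge T
\end{equation}
whenever $T$ is a product of copies of $S$ and $\kappa$.

\begin{lemma}\label{loss}
On $\{\varphi>0\}$ we have $S^n\le\one_E\,\kappa^n$. Moreover,
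$$\mean\big(\one_{\{\varphi>0\}}(\kappa^n-S^n)\big)\le C_0$$
for a constant $C_0>0$ independent of $N$, $\beta$, $M$, $L$.
\end{lemma}

\begin{proof}
On $\{\varphi>0\}$ both $f$ and $\mu$ vanish. There, $S^n=0$ outside $E$ by Lemma \ref{envelope}, and $S^n\le\kappa^n$ on $E$ by $n$ applications of (\ref{onE}).

On $\Lambda$ we have $S^n\le\mu$ outside $E$. Since $\kappa+dd^cf\le(1+\delta e^{-\varphi})\kappa$, the inequality (\ref{onE}) gives $S^n\le(e^\varphi+\delta)^n\omega^n$ on $E$. By (\ref{count}),
$$\mean(\one_\Lambda S^n)\le\mean(\mu)+C(1+L\delta^n)\le C_0.$$
Finally $S=\kappa$ on $\{\varphi<-L\}$, and $\mean(S^n-\kappa^n)=0$ by Lemma \ref{stokes} with $\Omega=1$. Therefore
$$\mean\big(\one_{\{\varphi>0\}}(\kappa^n-S^n)\big)=\mean\big(\one_\Lambda(S^n-\kappa^n)\big)\le C_0. \qedhere$$
\end{proof}

This bound forces $u$ to vanish at points whose height $\varphi$ does not depend on the parameters. As a consequence, the factor $e^{\beta u}$ is harmless when $\beta$ is small.

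\begin{lemma}\label{spread}
For every $N$ we can choose $\beta$ in such a way that there is a Borel set $B\subset\Lambda\cap\pi^{-1}(U)$ with
$$S^n\ge\frac{1}{2N}\,\one_B\,\omega^n\qquad{\rm and}\qquad\mean(\one_B\,\omega^n)\ge\frac N4\int_U\omega^n .$$
\end{lemma}

\begin{proof}
Fix $j_0$ so large that every cell $D_{j_0,m}$ lies in $\{\varphi>0\}$ and has $\kappa^n$-measure at least $2C_0$. Call $m$ {\it good} if $u$ vanishes at some point of $D_{j_0,m}$. If $m$ is not good, then $S^n=0$ on this cell. By Lemma \ref{loss}, the indicator function of the set of good indices has mean at least $1/2$.

If $m$ is good, the function $w=u\circ\gamma_m$ satisfies
$$e^\ell\kappa+dd^cw\ge 0,\qquad w\le 0,\qquad\max_{\tau^{j_0}(\overline D)}w=0 .$$
On the connected manifold $\widehat X$, the quasi-plurisubharmonic functions with these three properties form a bounded subset of $L^1_{\rm loc}$, by the usual compactness theorem \cite{GuZe}. Hence there is a constant $K_N$, which depends on $N$ but not on $\beta$, $M$, $L$, $m$, such that
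$$\int_{D_{j,m}}|u|\,\omega^n\le K_N$$
for every marked cell with $m$ good. In such a cell, the set $\{e^{\beta u}<1/2\}$ has $\omega^n$-measure at most $\beta K_N/\log 2$. We choose $\beta$ so that this number is less than $\frac12\int_U\omega^n$.

Let $B$ be the set of points of the marked cells which project into $U$ and satisfy $e^{\beta u}\ge 1/2$. The first inequality follows from $S^n\ge e^{\beta u}\mu$. The second one holds because, for $m$ good, each of the $N$ marked cells $D_{j,m}$ meets $B$ in a set of measure at least $\frac12\int_U\omega^n$.
\end{proof}

\section{The automorphic potential}

Let $\Omega$ be as in Theorem \ref{forms}, let $U$ be an open set on which it is nondegenerate, and set $q=n-p$. For each $N$ we take the current $S$ and the set $B$ of the previous section. We first show that, on $\{\varphi>0\}$, the loss of mass measured with $\Omega$ is controlled by the loss of volume.

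\begin{lemma}\label{compare}
On $\{\varphi>0\}$ we have
$$(\kappa^q-S^q)\wedge\Omega\ \le\ C\,(\kappa^n-S^n).$$
\end{lemma}

\begin{proof}
On this set $\kappa\ge\omega$, so the norm of $\Omega$ with respect to $\kappa$ is bounded. Outside $E$ we have $S^n=0$ and $S^q\wedge\Omega\ge 0$, and the inequality follows from $\kappa^q\wedge\Omega\le C\kappa^n$.

On $E$, consider the current
$$\Theta=\one_E(\kappa^q-S^q)=\sum_{i=0}^{q-1}\one_E\,(\kappa-S)\wedge S^i\wedge\kappa^{q-1-i}.$$
It is positive by (\ref{onE}), since $f=0$ here. The coefficients of a positive current are dominated by its trace \cite[III.1]{Dema}, so
$$\Theta\wedge\Omega\le C\,\Theta\wedge\kappa^p=C\,\one_E(\kappa^n-S^q\wedge\kappa^p).$$
Again by (\ref{onE}), we have $\one_ES^q\wedge\kappa^p\ge\one_ES^n$.
\end{proof}

Suppose now that the conclusion of Theorem \ref{forms} fails. Then either $q\ge 2$, or $q=1$ and $\int_Xd^c\theta\wedge\Omega\le 0$. In both cases Lemma \ref{stokes} gives
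$$\mean\big((S^q-\kappa^q)\wedge\Omega\big)\le 0 .$$
We cut this mean along the level $\{\varphi=0\}$. Using (\ref{count}) and Lemmas \ref{compare} and \ref{loss}, we obtain
$$\mean(\one_\Lambda S^q\wedge\Omega)\ \le\ \mean(\one_\Lambda\kappa^q\wedge\Omega)+\mean\big(\one_{\{\varphi>0\}}(\kappa^q-S^q)\wedge\Omega\big)\ \le\ C .$$
On the other hand, Lemmas \ref{amgm} and \ref{spread} give
$$\mean(\one_\Lambda S^q\wedge\Omega)\ \ge\ c\,(2N)^{-q/n}\cdot\frac N4\int_U\omega^n .$$
Since $q<n$, these two inequalities are incompatible for $N$ large. This proves Theorem \ref{forms}.

We now recall Lamari's duality lemma \cite[Lemme 3.3]{Lama}. Let $\eta$ be a smooth real $(1,1)$-form on a compact complex manifold, and suppose that $\int\eta\wedge\Omega\ge 0$ for every strictly positive $dd^c$-closed $(n-1,n-1)$-form $\Omega$. Then $\eta+dd^cv\ge 0$ for some real distribution $v$, which is therefore a quasi-plurisubharmonic function.

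A strictly positive $(n-1,n-1)$-form is bounded below by a multiple of $\omega^{n-1}$, so it is nondegenerate by the inequality between arithmetic and geometric means. By Theorem \ref{forms}, Lamari's lemma applies to $\eta=d^c\theta$. We normalize $v\le 0$ and set $F=\varphi+v\circ\pi$. This is a plurisubharmonic function on $\widehat X$, not identically $-\infty$, and
$$F\circ\gamma=F+\lambda(\gamma),\qquad F\le\varphi .$$
It is the analogue of the potential used in \cite[\S 3]{Bru1}, although here it need not be smooth anywhere. Only the existence of $F$ is needed in the next section.

\section{Compact cycles and level sets}

Fix $d\ge 1$, and let ${\mathcal B}$ be the Barlet space of nonzero compact $d$-cycles of $\widehat X$. We shall use the following facts \cite{BaMa}.
\begin{enumerate}
\item[(i)] ${\mathcal B}$ is a reduced complex space. The support $|Z|$ depends continuously on $Z\in{\mathcal B}$ for the Hausdorff distance. The incidence set $\{(Z,x)\ |\ x\in|Z|\}$ is analytic, and proper over ${\mathcal B}$.
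\item[(ii)] The cycles which are sums of two nonzero cycles form a closed analytic subset of ${\mathcal B}$.
\item[(iii)] The integral of a closed form is locally constant on ${\mathcal B}$.
\item[(iv)] (Bishop's theorem) The cycles which are supported in a given compact set, and whose volume is at most a given number, form a compact subset of ${\mathcal B}$.
\end{enumerate}
By (iv), ${\mathcal B}$ has at most countably many irreducible components.

Let ${\mathcal C}$ be an irreducible component which contains a reduced and irreducible cycle. By (ii) such cycles are dense in ${\mathcal C}$, and so by (i) every cycle of ${\mathcal C}$ has connected support. By (iii), the number
$$W=\int_Z\kappa^d>0$$
is the same for all $Z\in{\mathcal C}$. By the maximum principle, $F$ takes a single value
$$\Phi(Z)\in[-\infty,+\infty)$$
on $|Z|$. The function $\Phi$ is upper semicontinuous on ${\mathcal C}$, because $F$ is.

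\begin{lemma}\label{proper}
For every $s\in{\mathbb R}$, the set $\{\Phi\ge s\}\subset{\mathcal C}$ is compact.
\end{lemma}

\begin{proof}
Let $Z_i$ be a sequence in this set. On the whole of $|Z_i|$ we have $\varphi\ge F\ge s$, hence $\omega\le e^{-s}\kappa$, and so
$$\int_{Z_i}\omega^d\le e^{-ds}W .$$
Since $\omega$ comes from a compact manifold, Lelong's inequality gives a uniform positive lower bound for the volume of $|Z_i|$ in a ball of small fixed radius centered on $|Z_i|$. The sets $|Z_i|$ are connected, so their diameters with respect to $\omega$ are bounded. We can therefore find $g_i\in\Gamma$ such that all the cycles $g_i(Z_i)$ are supported in one compact set. By (iv), they converge in ${\mathcal B}$ after passing to a subsequence.

By (iii), the numbers
$$\int_{g_i(Z_i)}\kappa^d=e^{d\lambda(g_i)}W$$
are then eventually constant. As $\lambda$ is injective, $g_i$ is eventually constant too. Hence the sequence $Z_i$ itself converges. Its limit lies in the closed set $\{\Phi\ge s\}$.
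\end{proof}

\begin{lemma}\label{dichotomy}
Either all the cycles of ${\mathcal C}$ lie in $\{F=-\infty\}$, or ${\mathcal C}$ is compact and all its cycles lie in a single level set of $F$.
\end{lemma}

\begin{proof}
Suppose that $\Phi\not\equiv-\infty$. By Lemma \ref{proper}, it attains a finite maximum $s$. Let $I\subset{\mathcal C}\times\widehat X$ be the incidence space. It is connected, being proper over ${\mathcal C}$ with connected fibers. The function $(Z,x)\mapsto F(x)=\Phi(Z)$ is plurisubharmonic on $I$ and attains its maximum, so it is constant. Thus ${\mathcal C}=\{\Phi\ge s\}$, which is compact.
\end{proof}

In the second case $I$ is compact. By Remmert's theorem, the cycles of ${\mathcal C}$ sweep out a compact analytic subset of $\widehat X$. This subset has dimension less than $n$, because $\widehat X$ is connected and not compact. Its image $X_{\mathcal C}$ in $X$ is a proper analytic subset. We define
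$$P=\pi(\{F=-\infty\})\ \cup\ \bigcup_{\mathcal C}X_{\mathcal C},$$
where ${\mathcal C}$ runs over the components of the second kind, for all $d\ge 1$. This is a countable union of locally pluripolar sets, and so it is locally pluripolar.

Let $g:Y\to X$ be as in Theorem \ref{main}. Since $g^*\theta$ is exact, $g$ lifts to $\widehat X$. The image of the lift is a compact irreducible subvariety of positive dimension, hence a point of some component ${\mathcal C}$ as above. By Lemma \ref{dichotomy} we have $g(Y)\subset P$, and Theorem \ref{main} is proved.

\section{Covering families and special structures}

It remains to prove Corollary \ref{corol}; after that we add a complement on families of curves. In each of the five cases we assume that $X$ is strict and reach a contradiction.

Case (1) follows at once from Theorem \ref{main}, since closed $1$-forms on ${\mathbb P}^1$ are exact. It is enough that the rational curves cover a set of positive measure.

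In case (2) we use the computation behind Vaisman's theorem \cite{Vais}. Each of the given subvarieties is the image of a generically injective map $g:Y\to X$, with $Y$ compact K\"ahler of dimension $d\ge 2$. The form $\alpha=g^*\omega$ is semipositive, and positive on a dense open set. By Hodge theory, after multiplying $\alpha$ by a positive function we have $d\alpha=\vartheta\wedge\alpha$, where $\vartheta$ is cohomologous to $g^*\theta$ and is the real part of a holomorphic $1$-form. Locally $\vartheta=dh$ with $h$ pluriharmonic, and
$$dd^c(\alpha^{d-1})=(d-1)^2\,dh\wedge d^ch\wedge\alpha^{d-1}.$$
Integration over $Y$ gives $\vartheta=0$. Hence $g^*\theta$ is exact, and $g(Y)$ lies in the set $P$, which has measure zero.

If $\Omega$ is transverse, then $\Omega-c\,\omega^p$ is still transverse for some $c>0$. By Maclaurin's inequality, every $\alpha\ge 0$ satisfies
$$\alpha^q\wedge\Omega\ \ge\ c\,\alpha^q\wedge\omega^p\ \ge\ c\,(\alpha^n/\omega^n)^{q/n}\omega^n .$$
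Thus Theorem \ref{forms} excludes $dd^c$-closed transverse $(p,p)$-forms for $1\le p\le n-2$. It also excludes closed ones for $p=n-1$, because $d^c\theta$ is exact. This settles (3) and (4).

In case (5), let $\sigma$ be the $2$-form and write $n=2m$. The $(2,2)$-form $\Omega=\sigma\wedge\overline\sigma$ is closed. For every $(1,1)$-form $\alpha>0$ we have
$$\alpha^{n-2}\wedge\Omega=c_1|\sigma|_\alpha^2\,\alpha^n\qquad{\rm and}\qquad\sigma^m\wedge\overline\sigma^m\le c_2|\sigma|_\alpha^{2m}\,\alpha^n,$$
with positive constants depending only on $n$. In particular $\Omega$ is semipositive. On an open set where $\sigma^m\wedge\overline\sigma^m/\omega^n$ has a positive lower bound, we get $|\sigma|^2_\alpha\ge c_3(\alpha^n/\omega^n)^{-2/n}$. This is (\ref{nondeg}) with $q=n-2$, for $\alpha>0$ and hence, by continuity, for $\alpha\ge 0$. Since $2\le n-2$, Theorem \ref{forms} is contradicted, and the corollary is proved.

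Strict LCK manifolds can of course be covered by curves on which $\theta$ is not exact, as elliptic Hopf manifolds show. Such families are constrained by another argument of Brunella \cite[Lemma 3.1]{Bru1}, in which the potential is differentiated along the leaves.

\begin{lemma}
Let $X$ be a compact strict LCK manifold. Let $Y\to V$ be a smooth proper family of connected curves over a ball. Let $g:Y\to X$ be a holomorphic map which is nonconstant on every fiber and whose image has an interior point. Then the fibers carry holomorphic $1$-forms, depending holomorphically on the parameter, whose periods are constant and not all zero. In particular, if the fibers are elliptic curves then they are all isomorphic.
\end{lemma}

\begin{proof}
The class of $g^*\theta$ on a fiber does not depend on the fiber, and it is not zero by Theorem \ref{main}. The function $G=F\circ g$ is defined on $Y$ up to additive constants. It is plurisubharmonic, and it is not identically $-\infty$ because $g(Y)$ has an interior point. The positive current $dd^cG$ is exact on $Y$. Hence it vanishes on the pull-back of every compactly supported form of top degree on $V$.

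Take local coordinates $(t,w)$ on $Y$, with $t\in V$. We have just shown that $G_{w\overline w}=0$, and positivity then gives $G_{w\overline t_i}=0$ for all $i$. So $G_w$ is holomorphic, and $G_w\,dw$ is a holomorphic section of the relative canonical bundle. Its periods are holomorphic functions of $t$. Their real parts are the periods of $-\frac12g^*\theta$, which are constant and not all zero. Hence the periods themselves are constant. An elliptic curve is determined by the periods of a nonzero holomorphic $1$-form, and this gives the last assertion.
\end{proof}

\begin{thebibliography}{OrV2}
\bibitem[AnOt]{AnOt} D. Angella, A. Otiman, {\sl A note on compatibility of special Hermitian structures}, arXiv:2306.02981
\bibitem[APV]{APV} D. Angella, M. Parton, V. Vuletescu, {\sl On locally conformally K\"ahler threefolds with algebraic dimension two}, arXiv:2005.09565
\bibitem[BaMa]{BaMa} D. Barlet, J. Magn\'usson, {\sl Complex analytic cycles I}, Grundlehren Math. Wiss. 356, Springer (2019)
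\bibitem[BeT1]{BeT1} E. Bedford, B. A. Taylor, {\sl A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1-40
\bibitem[BeT2]{BeT2} E. Bedford, B. A. Taylor, {\sl Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225-251
\bibitem[Berm]{Berm} R. Berman, {\sl Bergman kernels and equilibrium measures for line bundles over projective manifolds}, Amer. J. Math. 131 (2009), 1485-1524
\bibitem[Bru1]{Bru1} M. Brunella, {\sl Nonalgebraic compactifications of quotients of the cylinder}, arXiv preprint (2011)
\bibitem[Bru2]{Bru2} M. Brunella, {\sl Locally conformally K\"ahler metrics on Kato surfaces}, Nagoya Math. J. 202 (2011), 77-81
\bibitem[Cegr]{Cegr} U. Cegrell, {\sl On the Dirichlet problem for the complex Monge--Amp\`ere operator}, Math. Z. 185 (1984), 247-251
\bibitem[Chio]{Chio} I. Chiose, {\sl The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. 26 (2016), 603-615
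\bibitem[Dema]{Dema} J.-P. Demailly, {\sl Complex analytic and differential geometry}, online book (2012)
\bibitem[DePa]{DePa} J.-P. Demailly, M. P\u aun, {\sl Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004), 1247-1274
\bibitem[Dine]{Dine} S. Dinew, {\sl An inequality for mixed Monge--Amp\`ere measures}, Math. Z. 262 (2009), 1-15
\bibitem[DlTe]{DlTe} G. Dloussky, A. Teleman, {\sl Infinite bubbling in non-K\"ahlerian geometry}, Math. Ann. 353 (2012), 1283-1314
\bibitem[GeOt]{GeOt} G. Gentili, A. Otiman, {\sl On the existence of special Hermitian metrics on lcK manifolds}, arXiv:2612.03955
\bibitem[GuZe]{GuZe} V. Guedj, A. Zeriahi, {\sl Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26 (2017)
\bibitem[IOP]{IOP} N. Istrati, A. Otiman, M. Pontecorvo, {\sl On a class of Kato manifolds}, Int. Math. Res. Not. (2021), 5366-5412
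\bibitem[Kolo]{Kolo} S. Ko\l odziej, {\sl Weak solutions of equations of complex Monge--Amp\`ere type}, Ann. Polon. Math. 73 (2000), 59-67
\bibitem[Lama]{Lama} A. Lamari, {\sl Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999), 263-285
\bibitem[OeTo]{OeTo} K. Oeljeklaus, M. Toma, {\sl Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier 55 (2005), 161-171
\bibitem[OPV]{OPV} L. Ornea, M. Parton, V. Vuletescu, {\sl Holomorphic submersions of locally conformally K\"ahler manifolds}, arXiv:1206.1981
\bibitem[OrV1]{OrV1} L. Ornea, M. Verbitsky, {\sl Principles of locally conformally K\"ahler geometry}, Progress in Mathematics 354, Birkh\"auser (2024)
\bibitem[OrV2]{OrV2} L. Ornea, M. Verbitsky, {\sl Balanced metrics and Gauduchon cone of locally conformally K\"ahler manifolds}, arXiv:2407.04623
\bibitem[OVV]{OVV} L. Ornea, M. Verbitsky, V. Vuletescu, {\sl Locally conformally K\"ahler manifolds of algebraic codimension one}, arXiv:2606.27754
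\bibitem[PSY]{PSY} C. Pan, L. Sheng, H. You, {\sl Weight-degree positivity for strict locally conformally K\"ahler manifolds}, arXiv:2612.01497
\bibitem[Toma]{Toma} M. Toma, {\sl On the K\"ahler rank of compact complex surfaces}, Bull. Soc. Math. France 136 (2008), 243-260
\bibitem[Vais]{Vais} I. Vaisman, {\sl On locally and globally conformal K\"ahler manifolds}, Trans. Amer. Math. Soc. 262 (1980), 533-542
\end{thebibliography}
\end{document}
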